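\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\numberwithin{Thm}{section}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{Flippable Heegaard splittings and open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $g\ge 3$ there are closed hyperbolic three-manifolds of Heegaard genus $g$ with a strongly irreducible genus $g$ splitting whose handlebodies are exchanged by an isotopy, although no genus $g$ splitting of the manifold comes from an open book. This answers a question of Rubinstein in the negative. The manifolds are Dehn fillings of surface bundles with complicated monodromy, and we describe all of their minimal genus Heegaard surfaces.
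\end{abstract}

\maketitle

\section{Introduction}

All three-manifolds below are connected and orientable, and the letter $M$ is reserved for closed ones. A \emph{Heegaard splitting} $(P,U,V)$ of $M$ is a decomposition into two handlebodies $U$ and $V$ that meet along their common boundary, the \emph{Heegaard surface} $P$. The least genus of such a surface is written $g(M)$. The splitting is \emph{flippable} if some isotopy of $M$ carries $U$ onto $V$. It is \emph{strongly irreducible} if every essential disk of $U$ meets every essential disk of $V$.

An \emph{open book} in $M$ is a link $L$ together with a fibration of $M\setminus L$ over the circle whose fibers are the interiors of Seifert surfaces for $L$, the \emph{pages}. Two distinct pages form a Heegaard surface, which we call \emph{induced} by the open book. Turning the pages flips this splitting. Rubinstein asked whether this accounts for all flippable splittings.

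\begin{Prob}[Rubinstein {\cite[Problem 21]{Rub}}]\label{Problem}
Is a Heegaard splitting flippable if and only if it is induced by an open book?
\end{Prob}

The answer is no, even for strongly irreducible, minimal genus splittings of hyperbolic manifolds.

\begin{Thm}\label{MainTheorem}
For every $g\ge 3$ there are infinitely many closed hyperbolic three-manifolds $M$ with the following properties.
\begin{enumerate}
\item $g(M)=g$.
\item $M$ has a strongly irreducible, flippable Heegaard splitting of genus $g$.
\item No genus $g$ Heegaard splitting of $M$ is induced by an open book.
\item If $g$ is even, then $M$ has only one genus $g$ Heegaard splitting up to isotopy.
\item If $g=3$, then $M$ is not Haken.
\end{enumerate}
\end{Thm}

The examples are built from surface bundles. Let $F$ be a compact, connected, oriented surface with non-empty boundary and $\chi(F)\le -2$, let $\phi$ be an orientation-preserving diffeomorphism of $F$, and put
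$$X=F\times[0,2\pi]\,/\,(x,2\pi)\sim(\phi(x),0).$$
We write $p:X\to\mathbb{R}/2\pi\mathbb{Z}$ for the fibration and $F_\theta=p^{-1}(\theta)$ for the fibers. Let $\AC(F)$ be the graph whose vertices are the isotopy classes of essential arcs and essential, non-peripheral simple closed curves in $F$, with an edge between classes that have disjoint representatives. Endpoints of arcs may move along $\partial F$. We denote the distance in this graph by $d$, and we call
$$d(\phi)=\min\{\,d(a,\phi(a))\mid a\text{ is a vertex of }\AC(F)\,\}$$
the \emph{complexity} of $\phi$.

Let $T_1,\ldots,T_r$ be the boundary tori of $X$, and let $n_j$ be the number of curves in which a fiber meets $T_j$. An \emph{integral filling} of $X$ is a manifold $M=X\cup W_1\cup\dots\cup W_r$, where $W_j$ is a solid torus glued to $T_j$ so that its meridian meets each of these $n_j$ curves once. We choose coordinates $W_j=\D\times S^1$, with $\D$ the unit disk, so that $p(e^{i\alpha},z)=n_j\alpha$ on $T_j$. Then $F_0\cup F_\pi$ meets $T_j$ in the $2n_j$ circles $\{e^{ik\pi/n_j}\}\times S^1$. A \emph{diagram} for $W_j$ is a collection of $n_j$ disjoint chords of $\D$ that join the points $e^{ik\pi/n_j}$ in pairs. Given a diagram for each $j$, the union of $F_0$, $F_\pi$ and all the annuli $(\text{chord})\times S^1$ is a closed surface of genus $1-\chi(F)$. We call it a \emph{chord surface}.

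If every $n_j$ equals one, then the only chord surface is induced by the open book bound by the cores of the $W_j$. Theorem~\ref{MainTheorem} comes from the case $n_1=3$. Its assertions about all genus $g$ splittings rest on the following result.

\begin{Thm}\label{Classification}
There is a constant $C(F)\ge 7$, depending only on $F$, with the following property. Let $M$ be an integral filling of $X$ in which some chord surface is a Heegaard surface. If $d(\phi)>C(F)$, then every Heegaard surface of $M$ of genus at most $1-\chi(F)$ is isotopic to a chord surface.
\end{Thm}

Hass, Thompson and Thurston \cite{HTT} found splittings that become flippable only after their genus is doubled by stabilization. On the other side, the standard splitting of a closed surface bundle \cite{BS} is flipped by rotating the fibration, but it is not strongly irreducible and the manifold is Haken. Rubinstein also stated a second form of Problem~\ref{Problem}, asking whether a splitting of an atoroidal manifold with infinite mapping class group must be induced by an open book. Johnson \cite{JohnsonOneSided} obtained infinite mapping class groups from one-sided splittings, and Iguchi and Koda \cite{IK} used twisted books to give distance two splittings that have infinite mapping class group and are not induced by open books. These are the closest earlier results we know of, and they do not produce flips. When $r=n_1=1$, the conclusion of Theorem~\ref{Classification} is due to Johnson \cite{JohnsonOpenBooks} and Cengiz \cite{Cengiz}. Our proof follows instead the subsurface version of the double sweepout argument of Johnson, Minsky and Moriah \cite{JMM}. The device of closing up parallel copies of a surface by annuli appears in the work of Freedman and Freedman \cite{FF}.

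We do not treat Problem~\ref{Problem} in genus two. In higher genus the examples are plentiful, as the following consequence of our arguments shows.

\begin{Cor}\label{Corollary}
Suppose that all the $n_j$ are odd, that some $n_j>1$, and that $d(\phi)>C(F)$. Then every integral filling $M$ of $X$ has a strongly irreducible, flippable splitting of genus $g(M)=1-\chi(F)$, and no splitting of $M$ of this genus is induced by an open book.
\end{Cor}

\section{Outline of the argument and proofs of the main theorems}

\noindent\textbf{Notation.} From now on, $M$ is an integral filling of $X$ and $g=1-\chi(F)\ge 3$. We identify $F_0$ and $F_\pi$ with $F$ through the coordinates $F\times\{0\}$ and $F\times\{\pi\}$. Let $\kappa\ge 1$ be the largest distance between two vertices of $\AC(F)$ that intersect at most eight times. This number is finite, because $\AC(F)$ is connected and such pairs fall into finitely many orbits under the homeomorphisms of $F$. We set
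$$C(F)=6g\kappa+2.$$

We first state the results that occupy the later sections, and then derive the statements of the introduction from them.

\begin{Def}
A diagram cuts $\D$ into \emph{regions}. Color the regions black and white so that the color changes across each chord. The colors then alternate along $\partial\D$, so we may assume that the black regions, multiplied by $S^1$, meet $X$ in $p^{-1}([0,\pi])$. A chord surface $P$ therefore separates $M$ into two \emph{sides}: the union $U$ of $p^{-1}([0,\pi])$ with the black solid tori, and the union $V$ of $p^{-1}([\pi,2\pi])$ with the white solid tori. A solid torus $(\text{region})\times S^1$ is an \emph{ear} if its region is bounded by a single chord.
\end{Def}

Note that every chord joins a point with even $k$ to a point with odd $k$. Hence every \emph{chord annulus} $(\text{chord})\times S^1$ joins $\partial F_0$ to $\partial F_\pi$.

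The \emph{parallel diagram} for $W_j$ is the one that joins $e^{ik\pi/n_j}$ to $e^{i(1-k)\pi/n_j}$ for $k=1,\ldots,n_j$. Section~\ref{Flips} contains the construction of the flip, together with a statement that will give non-Haken examples.

\medskip
\noindent\textbf{Proposition~\ref{FlipProp}.} \emph{If all the $n_j$ are odd, then the chord surface given by the parallel diagrams is a flippable Heegaard surface.}

\medskip
\noindent\textbf{Proposition~\ref{ClosedProp}.} \emph{Suppose that $F$ is a four-holed sphere, that $(n_1,n_2)=(3,1)$, and that $\phi$ is pseudo-Anosov. Then every closed orientable surface of positive genus in $X$ is compressible in $M$.}

\medskip
Section~\ref{Disks} studies how essential disks cross the two fibers in a chord surface. The outcome is the following.

\medskip
\noindent\textbf{Theorem~\ref{DiskTheorem}.} \emph{Let $P$ be a chord surface which is a Heegaard surface.
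\begin{enumerate}
\item Each side of $P$ contains an ear.
\item If $d(\phi)\ge 5$, then $P$ is strongly irreducible.
\item If $d(\phi)\ge 7$ and some $n_j>1$, then $P$ is not induced by an open book.
\end{enumerate}}

The last two sections concern an arbitrary Heegaard splitting of small genus.

\begin{Def}
A Heegaard splitting $(Q,A,B)$ of $M$ \emph{separates two fibers up to disks} if there are distinct fibers $G_A$ and $G_B$ of $X$, with $\partial G_A$ in the interior of $A$ and $\partial G_B$ in the interior of $B$, such that $Q$ meets each of them transversely in circles that bound disks in the fiber.
\end{Def}

In Section~\ref{Sweepouts} we reach this position by a double sweepout, and in Section~\ref{Separating} we identify the surfaces that admit it.

\medskip
\noindent\textbf{Proposition~\ref{SweepProp}.} \emph{Suppose that some chord surface is a Heegaard surface and that $d(\phi)>C(F)$. Then every Heegaard splitting of $M$ of genus at most $g$ can be isotoped to separate two fibers up to disks.}

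\medskip
\noindent\textbf{Proposition~\ref{StraightProp}.} \emph{Suppose that $M$ is irreducible. If a Heegaard splitting $(Q,A,B)$ of genus at most $g$ separates two fibers up to disks, then $Q$ is isotopic to a chord surface.}

\begin{proof}[Proof of Theorem~\ref{Classification}]
By Theorem~\ref{DiskTheorem}(2), $M$ has a strongly irreducible splitting. Haken's lemma \cite{Haken} says that in a reducible manifold every Heegaard surface contains an essential curve bounding disks on both sides, so $M$ is irreducible. Now apply Propositions~\ref{SweepProp} and~\ref{StraightProp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary}]
Proposition~\ref{FlipProp} provides a flippable splitting of genus $g$, and it is strongly irreducible by Theorem~\ref{DiskTheorem}(2). By Theorem~\ref{Classification}, each Heegaard surface of genus at most $g$ is isotopic to a chord surface. It therefore has genus exactly $g$, and by Theorem~\ref{DiskTheorem}(3) it is not induced by an open book.
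\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
For even $g$, let $F$ have genus $(g-2)/2$ and three boundary components. For odd $g$, let $F$ have genus $(g-3)/2$ and four boundary components. In both cases $1-\chi(F)=g$.

Choose a mapping class $\rho$ that cyclically permutes three of the boundary components. Choose also a pseudo-Anosov class $\psi$ that preserves each boundary component, with attracting and repelling laminations $\lambda^+$ and $\lambda^-$. After composing $\rho$ with a Dehn twist we may assume that $\rho(\lambda^+)\ne\lambda^-$. The north-south dynamics of $\psi$ then makes $\rho\psi^m$ pseudo-Anosov for large $m$; fix such an $m$. A pseudo-Anosov class has positive stable translation length in the curve graph \cite{MM}, which is the Farey graph when $F$ is a four-holed sphere. The same holds in $\AC(F)$, since the two graphs are equivariantly quasi-isometric. As the complexity is at least the stable translation length, a high power $\phi=(\rho\psi^m)^{3l+1}$ satisfies $d(\phi)>C(F)$. For this monodromy $n_1=3$, and for odd $g$ there is a second boundary torus with $n_2=1$.

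By Thurston's theorems \cite{ThurstonFibered,ThurstonNotes}, $X$ is hyperbolic, all but finitely many fillings of one cusp of a hyperbolic manifold are hyperbolic, and the volumes of these fillings approach the original volume strictly from below. Each $T_j$ carries infinitely many integral slopes. Filling the cusps one after the other, we obtain infinitely many different hyperbolic integral fillings $M$. Corollary~\ref{Corollary} gives (1), (2) and (3) for all of them.

For (4), there are five diagrams with three chords. In two of them all the ears have the same color, so by Theorem~\ref{DiskTheorem}(1) they do not give Heegaard surfaces. The other three are the rotations of the parallel diagram, and they give isotopic surfaces by Lemma~\ref{Rotation} below. By Theorem~\ref{Classification} the genus $g$ Heegaard surface is unique. The order of its two sides is immaterial, since it is flippable.

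For (5) we use Hatcher's theorem \cite{Hatcher}: if $T$ is a boundary component of a compact irreducible manifold bounded by tori, then only finitely many slopes on $T$ are realized by incompressible, boundary-incompressible surfaces with all their boundary in $T$. We avoid these slopes first when filling $T_1$, which gives a one-cusped hyperbolic manifold $X'$, and again when filling the cusp of $X'$. Infinitely many $M$ remain. Suppose that one of them contains a closed orientable incompressible surface $S$ of positive genus. Isotope $S$ to meet $W_2$ in as few meridian disks as possible. Then $S\cap X'$ is incompressible and boundary-incompressible, so $S\subset X'$ by the choice of slope. The same argument in $X'$ moves $S$ into $X$. This contradicts Proposition~\ref{ClosedProp}.
\end{proof}

\section{Chord Surfaces and Flips}\label{Flips}

This section produces the flippable splittings.

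\begin{Prop}\label{FlipProp}
If all the $n_j$ are odd, then the chord surface given by the parallel diagrams is a flippable Heegaard surface.
\end{Prop}

The proof needs one lemma that recognizes handlebodies and one that supplies the isotopy.

\subsection{Ears and handlebodies}

\begin{Lem}\label{Ear}
A side of a chord surface that contains an ear is a handlebody.
\end{Lem}

\begin{proof}
Say that the side is $U$, and let $b$ be the component of $\partial F$ for which the ear is attached along $b\times[0,\pi]$. This annulus is longitudinal on the ear. So the ear is a collar, and removing it does not change the homeomorphism type of $U$. If $b=\partial F$, then what remains is the handlebody $F\times[0,\pi]$.

Otherwise $F$ is obtained from a collar of $\partial F\setminus b$ by attaching bands. Hence $F\times[0,\pi]$ is obtained from a collar of $(\partial F\setminus b)\times[0,\pi]$ by attaching one-handles. The collar can be absorbed into the remaining black solid tori. Thus $U$ is a connected, orientable union of disjoint solid tori and one-handles, that is, a handlebody.
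\end{proof}

\subsection{Rotating the fibration}

\begin{Lem}\label{Rotation}
There is a flow $\Phi_t$ on $M$ that carries $F_\theta$ to $F_{\theta+t}$ and rotates the factor $\D$ of $W_j$ by the angle $t/n_j$. In particular, $\Phi_\pi$ carries a chord surface to the chord surface obtained by rotating each diagram one step.
\end{Lem}

\begin{proof}
On $W_j$ take the vector field $\xi=\frac{1}{n_j}\frac{\partial}{\partial\alpha}$, where $\alpha$ is the angular coordinate of $\D$. It is tangent to $T_j$ and satisfies $dp(\xi)=1$ there. A partition of unity extends it over $X$ with $dp(\xi)=1$. Let $\Phi_t$ be its flow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{FlipProp}]
The parallel diagram for $W_1$ has an ear between the points with $k=0,1$ and another between the points with $k=n_1,n_1+1$. The first is black. The second is white, because $n_1$ is odd. By Lemma~\ref{Ear}, the chord surface $P$ is a Heegaard surface.

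The parallel diagram for $W_j$ joins two points exactly when their indices add up to $1$ modulo $2n_j$. It is therefore invariant under the rotation by $\pi$. Let $n=n_1\cdots n_r$, an odd number. The map $\Phi_{n\pi}$ exchanges $F_0$ with $F_\pi$ and rotates each $W_j$ by an odd multiple of $\pi$, so it preserves $P$. It carries $p^{-1}([0,\pi])$ onto $p^{-1}([\pi,2\pi])$, and hence $U$ onto $V$.
\end{proof}

\subsection{Closed surfaces}

Lemma~\ref{Ear} has a second application. The argument is the one used for closed surfaces in fibered link exteriors in \cite[Section 3]{Cengiz}.

\begin{Prop}\label{ClosedProp}
Suppose that $F$ is a four-holed sphere, that $(n_1,n_2)=(3,1)$, and that $\phi$ is pseudo-Anosov. Then every closed orientable surface of positive genus in $X$ is compressible in $M$.
\end{Prop}

\begin{proof}
Suppose that $S\subset X$ is such a surface and is incompressible in $M$. Perturb it so that $p|_S$ is Morse with distinct critical values. The curves of $S\cap F_\theta$ just before and just after a critical value are disjoint in $F$ up to isotopy. Disjoint essential, non-peripheral curves in a four-holed sphere are isotopic. So if every regular fiber met $S$ in such a curve, then going once around the circle would give a curve fixed by $\phi$. Hence some fiber $F_\theta$ meets $S$ only in trivial and peripheral curves.

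The trivial curves can be removed by an isotopy, because $S$ is incompressible and $X$ is irreducible. The peripheral curves lie in a collar of $\partial F_\theta$, and deleting this collar does not change the isotopy class of $F_\theta$ in $M$. So $S$ can be isotoped off $F_\theta$ in $M$, and then off $F_{\pi/2}$ by Lemma~\ref{Rotation}.

Consider the chord surface for which all the black solid tori are ears. Its side $U$ is a regular neighborhood of $F_{\pi/2}$, so $S$ can be isotoped into $V$. Since $n_2=1$, the side $V$ contains an ear in $W_2$, and it is a handlebody by Lemma~\ref{Ear}. A handlebody contains no closed incompressible surface of positive genus, which is a contradiction.
\end{proof}

\section{Essential Disks and the Complexity}\label{Disks}

Our goal here is the following theorem.

\begin{Thm}\label{DiskTheorem}
Let $P$ be a chord surface which is a Heegaard surface.
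\begin{enumerate}
\item Each side of $P$ contains an ear.
\item If $d(\phi)\ge 5$, then $P$ is strongly irreducible.
\item If $d(\phi)\ge 7$ and some $n_j>1$, then $P$ is not induced by an open book.
\end{enumerate}
\end{Thm}

We will see that an essential disk of $U$ leaves nearly the same trace on $F_0$ and on $F_\pi$, while the two traces of an essential disk of $V$ differ by the monodromy. For a product $F\times I$, an estimate of this kind was proved by Masur and Schleimer \cite{MS}.

\subsection{Projections}

Give $P$ a hyperbolic metric in which the cores of the chord annuli are geodesics. These geodesics cut $P$ into two pieces, which we identify with $F_0$ and $F_\pi$. Let $c\subset P$ be an essential curve and $\theta\in\{0,\pi\}$. We say that $c$ \emph{cuts} $F_\theta$ if its geodesic representative meets the interior of that piece. The components of the intersection then form a set $\sigma_\theta(c)$ of vertices of $\AC(F)$.

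If $c$ and $c'$ intersect at most $m$ times, then so do any vertex of $\sigma_\theta(c)$ and any vertex of $\sigma_\theta(c')$. A curve that does not cut one of the two fibers is isotopic into the other.

\subsection{Polygons in a product}

A \emph{polygon} is a properly embedded disk in $F\times[0,1]$ whose boundary consists alternately of spanning arcs of $\partial F\times[0,1]$, the \emph{vertical sides}, and arcs in $F\times\{0,1\}$, the \emph{horizontal sides}. We regard horizontal sides as arcs in $F$. In the next proof we follow the level arc issuing from a fixed vertical side as it passes the saddles, as is done for meridional surfaces in \cite[Section 3]{Cengiz}.

\begin{Lem}\label{Polygon}
Let $e$ be a horizontal side of a polygon $\Delta$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The arc $e$ is properly homotopic in $F$ to a horizontal side at the opposite end of $F\times[0,1]$.
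\item[(b)] There are horizontal sides $a\subset F\times\{0\}$ and $b\subset F\times\{1\}$, both different from $e$, that are properly homotopic to disjoint arcs in $F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Isotope $\Delta$ so that the height is monotone along each vertical side, and is a Morse function on $\Delta$ whose critical points are interior and have distinct heights. At a regular height, the level arcs join the vertical sides in pairs. Near the heights $0$ and $1$, this pairing is the one given by the horizontal sides. Since $\Delta$ is simply connected, the proper homotopy class in $F$ of an arc of $\Delta$ joining two vertical sides depends only on those two sides.

Call a component of a level set a \emph{cross} if it consists of a saddle and four prongs that all end on $\partial\Delta$. The prongs end on four different vertical sides. As the height varies, the partner of a vertical side $v$ can change only at a cross that touches $v$. In particular, if there are no crosses, then the pairing is constant and (a) holds.

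Suppose that there are crosses. They are pairwise disjoint, and each divides $\Delta$ into four quadrants, one of which contains $e$. Choose a cross for which the union of the other three quadrants is minimal under inclusion. Then these three quadrants contain no crosses.

Take one of them, bounded by prongs that end on the vertical sides $v$ and $v'$. Suppose that the height increases as we move from the cross into this quadrant. Then $v$ and $v'$ are paired just above the cross. The part of $v$ above the cross lies in the quadrant, so it touches no further cross. Hence $v$ and $v'$ stay paired up to height $1$. They are therefore joined by a horizontal side in $F\times\{1\}$, which lies in the quadrant and is homotopic to the union of the two prongs. If the height decreases into the quadrant, we get a side in $F\times\{0\}$ in the same way.

The two behaviors alternate around the cross. So two adjacent quadrants among our three yield sides $a\subset F\times\{0\}$ and $b\subset F\times\{1\}$ different from $e$. They are homotopic to two components of the frontier of a regular neighborhood of the cross in its level, and (b) holds.
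\end{proof}

\subsection{Traces of essential disks}

\begin{Lem}\label{Trace}
Let $P$ be a chord surface and $D$ an essential disk in $U$. Then $U$ contains an ear, $\partial D$ cuts both $F_0$ and $F_\pi$, and there are $a\in\sigma_0(\partial D)$ and $b\in\sigma_\pi(\partial D)$ with $d(a,b)\le 1$.
\end{Lem}

\begin{proof}
Let $H$ be the union of $p^{-1}([0,\pi])$ with the black ears, if there are any. As ears are collars, $H$ is a product $F\times[0,1]$ with ends $F_0$ and $F_\pi$. Its vertical boundary consists of the chord annuli of the ears and of a union $\mathcal R$ of annuli along which the other black solid tori are attached. These annuli are $\pi_1$-injective on both sides. Consequently the components of $\mathcal R$, the chord annuli, $F_0$ and $F_\pi$ are all $\pi_1$-injective in $U$.

It follows that $\partial D$ is not isotopic into a fiber, so it cuts both. Isotope $D$ so that $\partial D$ crosses the chord annuli in spanning arcs and meets the fibers in the essential arcs $\sigma_0(\partial D)$ and $\sigma_\pi(\partial D)$. Circles of $D\cap\mathcal R$ are trivial in $\mathcal R$, and we remove them by innermost disk exchanges without changing $\partial D$. There are two cases.

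\medskip
\noindent\textbf{Case 1.} $D\cap\mathcal R$ is empty. Then $D$ is a polygon in $H$, and its vertical sides lie on ears. Either conclusion of Lemma~\ref{Polygon} gives the arcs $a$ and $b$.

\medskip
\noindent\textbf{Case 2.} $D\cap\mathcal R$ is not empty. An outermost arc $\delta$ of this intersection cuts off a subdisk $\Delta\subset D$ with $\partial\Delta=\delta\cup\epsilon$ and $\epsilon\subset\partial D$. If $\Delta$ were in a black solid torus other than an ear, then $\epsilon$ would be a spanning arc of one of its chord annuli. The ends of such an arc lie on different components of $\mathcal R$, so they cannot be joined by $\delta$. Hence $\Delta\subset H$. The arc $\epsilon$ does not lie in a single fiber, for it would then be an essential arc homotopic into $\partial F$. So it crosses the chord annulus of an ear.

If $\delta$ spans its annulus, then $\Delta$ is a polygon whose horizontal sides are all arcs of $\partial D$, and we conclude as in Case 1. Otherwise both ends of $\delta$ lie on one fiber, say $F_0$. Push $\delta$ into $F_0$ across the half disk that it cuts from $\mathcal R$. Now $\Delta$ is a polygon, with one horizontal side $e$ made of $\delta$ and the first and last arcs $a_1$ and $a_2$ of $\epsilon\cap F_0$. All its other horizontal sides are arcs of $\partial D$. Apply Lemma~\ref{Polygon} to $e$. Conclusion (b) finishes the proof. In conclusion (a), the arc $e$ is homotopic to some $b\in\sigma_\pi(\partial D)$. A parallel copy of $e$ is disjoint from $a_1$, so $d(a_1,b)\le 1$.
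\end{proof}

\begin{Lem}\label{Inequality}
Let $D\subset U$ and $E\subset V$ be essential disks. Then $\partial D$ and $\partial E$ cut both fibers. If, for both $\theta=0$ and $\theta=\pi$, every vertex of $\sigma_\theta(\partial D)$ is within distance $\ell$ of every vertex of $\sigma_\theta(\partial E)$, then $d(\phi)\le 2\ell+2$.
\end{Lem}

\begin{proof}
Let $a$ and $b$ be the arcs given by Lemma~\ref{Trace}. The same lemma applies to $V$, using the product $F\times[\pi,2\pi]$. An arc $a'\subset F_0$ appears in $F\times\{2\pi\}$ as $\phi^{-1}(a')$. So we get $a'\in\sigma_0(\partial E)$ and $b'\in\sigma_\pi(\partial E)$ with $d(b',\phi^{-1}(a'))\le 1$. Therefore
\[
d(\phi)\le d(a',a)+d(a,b)+d(b,b')+d(b',\phi^{-1}(a'))\le 2\ell+2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{DiskTheorem}}

Both sides of $P$ contain essential disks, so (1) follows from Lemma~\ref{Trace} and its counterpart for $V$. If essential disks $D\subset U$ and $E\subset V$ are disjoint, then Lemma~\ref{Inequality} applies with $\ell=1$ and gives $d(\phi)\le 4$. This proves (2).

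For (3), suppose that $P=\Sigma\cup_L\Sigma'$, where $\Sigma$ and $\Sigma'$ are pages of an open book with binding $L$. The pages are connected, $\chi(\Sigma)=\chi(\Sigma')=\chi(F)\le -2$, and each side of $P$ is a product region between $\Sigma$ and $\Sigma'$. We will show that $L$ must consist of the cores of the chord annuli, and then rule this out.

Let $\gamma$ be an essential, non-peripheral curve in $\Sigma$. Some essential arc of $\Sigma$ misses $\gamma$. In the two product structures this arc sweeps out essential disks $D\subset U$ and $E\subset V$, both disjoint from $\gamma$. If $\gamma$ cut both fibers, then Lemma~\ref{Inequality} would apply with $\ell=2$ and give $d(\phi)\le 6$. So $\gamma$ is isotopic into $F_0$ or into $F_\pi$.

Since $\chi(\Sigma)\le-2$, there are two such curves that fill $\Sigma$. They intersect essentially in $P$, so their geodesic representatives lie in the same fiber, say $F_0$. The surface $\Sigma$ is isotopic to a regular neighborhood of these two geodesics together with the complementary disks. We may thus assume that $\Sigma$ lies in the interior of $F_0$.

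The closure of $F_0\setminus\Sigma$ has Euler characteristic zero and no disk components, so it consists of annuli. None of them has both boundary curves on $\Sigma$, because it would then be a component of $\Sigma'$. So they form a collar of $\partial F_0$. Thus $L$ is isotopic in $P$ to the union of the cores of the chord annuli.

Since some $n_j>1$, some region is bounded by at least two chords. The cores of the two corresponding annuli are homotopic in the solid torus over that region. Hence two different components of $L$ are freely homotopic in one side of $P$. This side deformation retracts to $\Sigma$, so two different boundary components of $\Sigma$ are freely homotopic in $\Sigma$. That happens only in an annulus, and we have a contradiction. \qed

\section{Sweepouts of Small Genus Heegaard Splittings}\label{Sweepouts}

We now compare a chord surface with an arbitrary splitting of small genus.

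\begin{Prop}\label{SweepProp}
Suppose that some chord surface is a Heegaard surface and that $d(\phi)>C(F)$. Then every Heegaard splitting of $M$ of genus at most $g$ can be isotoped to separate two fibers up to disks.
\end{Prop}

The labelling below is a subsurface form of the relations ``mostly above'' and ``mostly below'' of \cite{JohnsonStable}, as in \cite{JMM}. The difference is that neither $F_0$ nor $F_\pi$ alone keeps the two disk sets apart, so we must follow both projections at once.

\medskip
\noindent\textbf{Assumption.} In this section $d(\phi)>C(F)$, the chord surface $P$ is a Heegaard surface, and $(Q,A,B)$ is a Heegaard splitting of genus at most $g$. By Theorem~\ref{DiskTheorem}(2), $P$ is strongly irreducible.

\subsection{Generic sweepouts}

Choose spines of $U$ and $V$, and identify their complement with $P\times(0,1)$. Write $P_t=P\times\{t\}$. We arrange that $P_{1/2}=P$, that $P_t$ approaches the spine of $U$ as $t\to 0$, and that $F_0\times\{t\}$ and $F_\pi\times\{t\}$ are fibers of $X$ for $t$ near $1/2$. Curves in $P_t$ are regarded as curves in $P$. Likewise, let $(Q_s,A_s,B_s)$, for $0<s<1$, be the levels of a sweepout for $(Q,A,B)$, with $A_s$ shrinking to a spine of $A$ as $s\to 0$.

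We put the two sweepouts in generic position \cite{RS,KS}. Only the following consequences will be used.
\begin{enumerate}
\item Each level of either sweepout meets the spines of the other in a finite set.
\item For fixed $s$, the surface $Q_s$ is transverse to all but finitely many $P_t$.
\item The surfaces $Q_s$ and $P_t$ have at most two points of tangency, each of which is a center, a saddle or a birth-death point.
\end{enumerate}

Fix $s$. For a transverse level $t$, let $\Gamma_t$ be the collection of the curves of $Q_s\cap P_t$ that are essential in $P_t$.

\begin{Lem}\label{Eight}
If at most one non-transverse level lies between the transverse levels $t$ and $t'$, then a curve of $\Gamma_t$ and a curve of $\Gamma_{t'}$ intersect at most eight times in $P$, up to isotopy.
\end{Lem}

\begin{proof}
Up to isotopy, $Q_s\cap P_t$ and $Q_s\cap P_{t'}$ agree outside at most two small disks around the points of tangency. Each has at most two arcs in each disk. Make the two curves disjoint outside the disks by pushing their common arcs apart, and straighten the arcs inside the disks. This leaves at most four crossings in each disk.
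\end{proof}

\subsection{Labelling}

We give $s\in(0,1)$ the label $A$ if, for some $t$, there is a subsurface $G\subset P_t$ such that
\begin{itemize}
\item $G$ is isotopic in $P_t$ to $F_0\times\{t\}$ or to $F_\pi\times\{t\}$,
\item $\partial G$ lies in the interior of $A_s$, and
\item $Q_s$ meets $G$ transversely in circles that bound disks in $G$.
\end{itemize}
The label $B$ is defined in the same way, with $B_s$ in place of $A_s$. These conditions persist under small changes of $s$ and $t$.

\begin{Lem}\label{Ends}
All $s$ near $0$ have the label $B$, and all $s$ near $1$ have the label $A$.
\end{Lem}

\begin{proof}
By property (1), for small $s$ and for $t$ near $1/2$ the set $A_s\cap P_t$ lies in a union of disjoint disks in $P_t$. Take such a $t$ with $P_t$ transverse to $Q_s$, and take a copy $G$ of $F_0\times\{t\}$ whose boundary misses these disks. This gives the label $B$. The other end is symmetric.
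\end{proof}

\begin{Lem}\label{Labelled}
Every $s\in(0,1)$ has a label.
\end{Lem}

\begin{proof}
Suppose that $s$ has no label, and let $t$ be a transverse level. If no curve of $\Gamma_t$ cut $F_\theta$, then some copy $G$ of $F_\theta\times\{t\}$ would miss $\Gamma_t$. We could also keep $\partial G$ away from the disks in $P_t$ bounded by the remaining curves of $Q_s\cap P_t$. The complement of those disks in $G$ is connected, so $\partial G$ would lie on one side of $Q_s$, and $s$ would have a label. Therefore each $\Gamma_t$ contains a curve that cuts $F_0$ and a curve that cuts $F_\pi$.

By property (1), for $t$ near $0$ the curves of $\Gamma_t$ lie in small balls in $U$. By Dehn's lemma, the corresponding curves in $P$ bound essential disks in $U$. For $t$ near $1$ they bound essential disks in $V$. So we can choose transverse levels $t_0<\dots<t_m$, with at most one non-transverse level between neighbors, such that $\Gamma_{t_0}$ contains the boundary of an essential disk $D\subset U$ and $\Gamma_{t_m}$ contains the boundary of an essential disk $E\subset V$. We take $m$ as small as possible.

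Then for $0<k<m$ no curve of $\Gamma_{t_k}$ bounds a disk in $U$ or in $V$. Scharlemann's no-nesting lemma \cite{Scharlemann} states that a curve in a strongly irreducible Heegaard surface that bounds an embedded disk in $M$, transverse to the surface, also bounds a disk in one of the two handlebodies. Hence, for $0<k<m$, the curves of $\Gamma_{t_k}$ are essential in $Q_s$.

Assume for the moment that $m\ge 2$. Let $\mathcal S$ be the set of isotopy classes in $P$ that occur in some $\Gamma_{t_k}$ with $0<k<m$, but occur in neither $\Gamma_{t_1}$ nor $\Gamma_{t_{m-1}}$.

\medskip
\noindent\textbf{Claim.} The set $\mathcal S$ has at most $3g-3$ elements.

\medskip
The curves representing $\mathcal S$ are disjoint and essential in $Q_s$, which has genus at most $g$. So it suffices to show that two of them, $c$ and $c'$, are isotopic in $P$ whenever they cobound an annulus $R\subset Q_s$. Put $Y=P\times[t_1,t_{m-1}]$; both curves lie in its interior. A curve of $R\cap\partial Y$ is either a core of $R$ or bounds a disk in $R$. In the second case it is trivial in $\partial Y$, by the no-nesting argument above. Let $c''$ be the core in $R\cap\partial Y$ nearest to $c$, or let $c''=c'$ if there is no such core. In the annulus between $c$ and $c''$, replace the outermost disks bounded by curves of $R\cap\partial Y$ with disks in $\partial Y$. The result is a homotopy from $c$ to $c''$ within $Y$, so these curves are isotopic in $P$. Since the class of $c$ belongs to $\mathcal S$, the curve $c''$ is not in $\partial Y$. Thus $c''=c'$, and the claim follows.

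\medskip
Fix $\theta\in\{0,\pi\}$, and for $0<k<m$ choose a curve $c_k$ of $\Gamma_{t_k}$ that cuts $F_\theta$. Let $k'$ be the last index for which the class of $c_{k'}$ occurs in $\Gamma_{t_1}$. Let $k''$ be the first index $k''\ge k'$ for which the class of $c_{k''}$ occurs in $\Gamma_{t_{m-1}}$. In the sequence
$$\partial D,\ c_{k'},\ c_{k'+1},\ \ldots,\ c_{k''},\ \partial E$$
every term cuts $F_\theta$, and neighbors intersect at most eight times by Lemma~\ref{Eight}. The terms strictly between $c_{k'}$ and $c_{k''}$ belong to $\mathcal S$. After we cut out the loops between repeated classes, the sequence has at most $3g$ steps. If $m\le 1$, we use the sequence $\partial D,\partial E$ instead.

Each step moves the projection to $F_\theta$ a distance of at most $\kappa$. So Lemma~\ref{Inequality} applies with $\ell=3g\kappa$ and gives $d(\phi)\le 6g\kappa+2=C(F)$, contrary to our assumption.
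\end{proof}

\subsection{Proof of Proposition~\ref{SweepProp}}

The values of $s$ with label $A$ form an open set, as do those with label $B$. By Lemmas~\ref{Ends} and~\ref{Labelled}, these sets are non-empty and cover $(0,1)$. So some $s$ has both labels. Let $G_A\subset P_t$ and $G_B\subset P_{t'}$ be subsurfaces that give the two labels. After a small perturbation, $t\ne t'$.

A level-preserving isotopy of $M$, supported near $P_t\cup P_{t'}$, carries $G_A$ and $G_B$ to surfaces $F_\theta\times\{t\}$ and $F_{\theta'}\times\{t'\}$ with $\theta,\theta'\in\{0,\pi\}$. A second isotopy, in the direction of the interval, moves the two levels close to $P_{1/2}$. Now $G_A$ and $G_B$ are distinct fibers of $X$, and the image of $(Q_s,A_s,B_s)$ separates them up to disks. \qed

\section{Heegaard Surfaces Separating Two Fibers}\label{Separating}

It remains to recognize the surface provided by the previous section.

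\begin{Prop}\label{StraightProp}
Suppose that $M$ is irreducible. If a Heegaard splitting $(Q,A,B)$ of genus at most $g$ separates two fibers up to disks, then $Q$ is isotopic to a chord surface.
\end{Prop}

\subsection{Surfaces in the complement of two fibers}

Let $G_A$ and $G_B$ be distinct fibers, and let $N=M\setminus(G_A\cup G_B)$. The open annuli $\partial X\cap N$ cut $N$ into the solid tori $W_j$ and two products $F\times(0,1)$. The pieces are irreducible and the annuli are $\pi_1$-injective in them, so $N$ is irreducible.

\begin{Lem}\label{Straight}
Let $S\subset N$ be a closed orientable incompressible surface without sphere components. Then $S$ is isotopic in $N$ to a surface that meets $X$ in fibers and meets each $W_j$ in annuli of the form $(\text{arc})\times S^1$.
\end{Lem}

\begin{proof}
Isotope $S$ in $N$ to meet $\partial X$ transversely in as few curves as possible. The usual innermost disk arguments show that these curves are cores of the annuli $\partial X\cap N$, and that $S$ meets each piece in an incompressible surface.

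By \cite[Proposition 3.1]{Waldhausen}, a connected incompressible surface in $F\times[0,1]$ that misses $F\times\{0,1\}$, and whose boundary curves are cores of $\partial F\times[0,1]$, is either isotopic to a level or is an annulus parallel into $\partial F\times[0,1]$. An innermost annulus of the second kind could be pushed out of $X$, against minimality. So $S\cap X$ is isotopic to a union of fibers. Finally, $S\cap W_j$ is an incompressible surface in a solid torus whose boundary consists of longitudes $\{\text{point}\}\times S^1$. It is therefore a union of annuli, and these can be straightened to the stated form.
\end{proof}

\subsection{Proof of Proposition~\ref{StraightProp}}

For a closed orientable surface $S$, let $x(S)$ be the sum of $-\chi$ over its components other than spheres. Surgery along a disk never increases $x$. It decreases $x$ when the boundary of the disk is essential in a component of genus at least two.

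Let $G_A$ and $G_B$ be the two fibers that are separated up to disks. Surger $Q$ along innermost disks in $G_A\cup G_B$ until it lies in $N$. Then compress it in $N$ as far as possible, and discard the sphere components, which bound balls in $N$. Call the result $S$, and put it in the position of Lemma~\ref{Straight}.

A path from $\partial G_A$ to $\partial G_B$ crosses $Q$ an odd number of times, and none of our operations changes this parity. As $G_A$ and $G_B$ are connected and disjoint from $S$, every path from $G_A$ to $G_B$ crosses $S$ an odd number of times. Hence $S$ contains a fiber in each of the two products between $G_A$ and $G_B$. If $S$ contains $m$ fibers in all, then
$$2g-2\le m(g-1)=x(S)\le x(Q)\le 2g-2.$$

So $m=2$, the surface $Q$ has genus $g$, and no surgery decreased $x$. Each surgery on the genus $g$ component therefore only split off a sphere. Since $M$ is irreducible, such a surgery does not change the isotopy class of that component. All other components were spheres and were discarded, so $S$ is isotopic to $Q$ in $M$. The surface $S$ consists of two fibers and of annuli $(\text{arc})\times S^1$. Moving the two fibers to $F_0$ and $F_\pi$ turns it into a chord surface. \qed

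\end{document}
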